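\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand*{\nb}{\nobreakdash}
\newcommand*{\Star}{\(^*\)\nobreakdash-}
\newcommand*{\C}{\mathbb C}
\newcommand*{\A}{\mathfrak A}
\newcommand*{\B}{\mathfrak B}
\newcommand*{\E}{\mathfrak E}
\newcommand*{\Sect}{\mathfrak S}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Cont}{\mathrm C}
\newcommand*{\Cc}{\mathrm C_{\mathrm c}}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
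\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\abs}[1]{\lvert#1\rvert}
\newcommand*{\conj}[1]{\overline{#1}}
\newcommand*{\dd}{\,\mathrm d}

\begin{document}
\title[Iterated crossed products without disintegration]
{Iterated crossed products\\without disintegration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let \(L\to H\) be a groupoid fibration with fibre~\(G\).  Buss and
  Meyer showed that a Fell bundle crossed product by~\(L\) may be
  formed in two stages, by~\(G\) and by~\(H\).  We deduce this from
  one Cauchy--Schwarz inequality in the convolution algebra
  of~\(L\).  The Disintegration and Equivalence Theorems, which the
  original proof assumes, are not used.  The groupoids need not be
  Hausdorff or second countable.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

Why can a crossed product be formed in two stages?  Let
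\(F\colon L\to H\) be a fibration of locally compact groupoids with
fibre~\(G\), and let~\(\B\) be a Fell bundle over~\(L\).  By a
theorem of Buss and Meyer \cite[Theorem~6.2]{BM}, \(\Cst(L,\B)\) is
the section \(\Cst\)\nb-algebra of a Fell bundle~\(\A\) over~\(H\)
with unit fibre \(\Cst(G,\B)\).  Before completing, this is just
Fubini's Theorem: a section~\(\psi\) of~\(\B\) is cut into its
restrictions~\(\psi_h\) to the subspaces \(L_h=F^{-1}(h)\).  The
problem is to bound the full norm of~\(\psi\) by the
\(\Cst\)\nb-norms of the pieces~\(\psi_h\).

If~\(H\) is a group, then each piece acts in any representation of
\(\Cst(L,\B)\), and the triangle inequality gives the bound.  If~\(H\)
is a groupoid, then~\(\psi_h\) lives over a single object of~\(H\),
which a representation usually does not see.  The proof in~\cite{BM}
overcomes this with Renault's Disintegration Theorem.  It passes to
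quasi-invariant measures and measurable fields of Hilbert spaces,
compares the modular functions of \(L\) and~\(G\), and then factorises
the operator given by~\(\psi\).  The fibres of~\(\A\) are obtained
from the Equivalence Theorem.  These two theorems (see \cite{Renault,
  MW}) were not available for Fell bundles over non-Hausdorff
groupoids, so they are standing assumptions in~\cite{BM}.

We stay inside the convolution algebra instead.  There the product
of~\(\psi_h\) with a section~\(\xi\) makes sense for every~\(h\).
Let~\(\psi\) live over a compact subset of a Hausdorff open subset
of~\(H\), and let~\(P(\psi)\) be the section over~\(G\) obtained by
integrating \(\psi_h^**\psi_h\) over~\(h\).  We show that
\begin{equation}
  \label{eq:intro}
  c\cdot \xi^**P(\psi)*\xi - (\psi*\xi)^**(\psi*\xi)
\end{equation}
is a limit of sums of elements \(\sigma^**\sigma\), for a
constant~\(c\) that depends only on the compact subset.  The proof
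consists of a change of variables and the square root of a matrix of
scalar functions.

This one fact does all the work.  For the identity functor, it shows
that positive functionals on a convolution algebra give
representations by bounded operators.  For the functor~\(F\), it then
gives \(\norm{\psi}^2\le c\norm{P(\psi)}\), which is the bound we
need.  It also shows that the inner products on the fibres of~\(\A\)
are positive, so that we need not quote the Equivalence Theorem.  We
only integrate continuous functions with compact support.  There are
no null sets or modular functions, and no approximate units for
convolution.  Thus the decomposition theorem holds unconditionally,
and without countability assumptions.

The Haar system on~\(L\) and the algebraic structure of~\(\A\) are
taken from~\cite{BM}.  The element~\(P(\psi)\) also occurs there, in
the factorisation that proves \cite[Lemma~6.8]{BM}; the positivity
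of~\eqref{eq:intro} is an algebraic form of that factorisation.  We
use no result of~\cite{BM}, however.  A version of the decomposition
for reduced \(\Cst\)\nb-algebras of groupoid extensions is studied by
LaLonde~\cite{LaLonde}.  We only treat full \(\Cst\)\nb-algebras.

The work closest to ours in method is that of Buss, Holkar and Meyer
\cite{BHM1, BHM2}.  For Hausdorff groupoids, they replace measurable
fields by tensor products of Hilbert modules and prove a universal
property of \(\Cst(L,\B)\).  They deduce that densely defined
representations are bounded, and they prove the decomposition theorem
for transformation groupoids \cite[Proposition~13.1]{BHM2}.  The
sesquilinear form in the proof of Proposition~\ref{pro:CS} is the
inner product of such a tensor product.  We need only its positivity,
and no description of representations.  The square root argument for
sections over the object space is well known from étale groupoids
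(see, for instance, \cite{Neshveyev}).  Embedding the fibres of~\(\A\)
into a single groupoid \(\Cst\)\nb-algebra is a variant of the linking
groupoid method of Sims and Williams~\cite{SW}.  For cocycles from
Hausdorff groupoids to discrete groups, such an embedding is obtained
through disintegration by Hossain~\cite{Hossain}, following Armstrong,
Clark and an Huef.

Section~\ref{sec:fibrations} sets up the convolution algebras.
Section~\ref{sec:CS} proves the inequality and the norm estimate.
Section~\ref{sec:Fell} constructs the Fell bundle~\(\A\); a reader who
accepts its construction in~\cite{BM} may skip the proofs there.
Section~\ref{sec:crossed} states and proves the decomposition theorem.

\section{Groupoid fibrations and convolution}
\label{sec:fibrations}

\subsection{Quasi-continuous sections}
\label{sec:sections}

A \emph{space} is a locally compact, locally Hausdorff topological
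space, and a \emph{chart} is a Hausdorff open subset.  Points in a
space are closed.  Locally closed subsets and fibre products of spaces
are spaces.  Banach bundles are upper semicontinuous and, as usual,
have continuous local sections through all vectors.  We denote a
bundle and its pull-backs by the same letter.

Let~\(\E\) be a Banach bundle over a space~\(X\).  We extend the
sections in \(\Cc(V,\E)\) for charts~\(V\) by zero.  Their linear span
is the space \(\Sect(X,\E)\) of \emph{quasi-continuous} sections.  A
subset of it is \emph{bounded} if it is contained in a finite sum of
uniformly bounded subsets of spaces \(\Cc(V,\E)\), each supported in
a compact subset of~\(V\).  By a partition of unity, we may restrict
both definitions to the charts in any given cover of~\(X\).  A
seminorm or a multilinear map is \emph{bounded} if it maps bounded
sets to bounded sets.  We write \(f_n\to f\) if
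\(f_n-f\in\varepsilon_nS\) with a bounded set~\(S\) and
\(\varepsilon_n\to0\), and \emph{dense} refers to this convergence.
Bounded seminorms and multilinear maps preserve it.

We use the following standard facts.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item \label{S:restrict} Restriction to a closed subset
  \(C\subseteq X\) is a bounded map \(\Sect(X,\E)\to\Sect(C,\E)\).  It
  maps \(\Cc(V,\E)\) onto \(\Cc(V\cap C,\E)\) for each chart~\(V\).
\item \label{S:dense} If~\(X\) is Hausdorff, then any
  \(\Cc(X)\)-submodule of \(\Cc(X,\E)\) that is dense in each fibre is
  dense.
\item \label{S:tensor} Let \(X\to Z\leftarrow X'\) be continuous maps
  with~\(Z\) Hausdorff.  Let \(\E\), \(\E'\), \(\E''\) be bundles over
  \(X\), \(X'\), \(X\times_ZX'\) with a continuous, contractive,
  bilinear product \(\E_x\times\E'_{x'}\to\E''_{(x,x')}\).  Then
  \((f\otimes f')(x,x')\defeq f(x)f'(x')\) defines a bounded map
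  \(\Sect(X,\E)\times\Sect(X',\E')\to\Sect(X\times_ZX',\E'')\).  Its
  image has dense span if the products have dense span in each fibre.
\item \label{S:integrate} Let \(q\colon X\to Y\) be a continuous map
  with Hausdorff fibres.  A family of Radon measures on these fibres
  is \emph{continuous} if integration maps \(\Cc(V)\) to \(\Cc(U)\)
  for all charts with \(q(V)\subseteq U\).  Then integration is a
  bounded map \(\Sect(X,\E)\to\Sect(Y,\E)\) for any bundle~\(\E\)
  over~\(Y\).  Pull-backs and composites of continuous families are
  continuous.
\end{enumerate}
For Hausdorff spaces, these facts follow from partitions of unity and
uniform approximation, with no countability assumption; compare
\cite[Appendix~A]{MW}, \cite[\S1]{Renault} and \cite[\S2]{BHM2}.  The
general case follows by working in charts.  In~\ref{S:tensor}, the
assumption on~\(Z\) ensures that \(V\times_ZV'\) is closed in
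\(V\times V'\).

A quasi-continuous section has many decompositions into sections on
charts.  The next lemma, a variant of \cite[Proposition~B.2]{BM2},
takes care of this.

\begin{lemma}
  \label{lem:glue}
  Let \(C\subseteq X\) be closed and let~\(D\) be a Banach space.  Let
  \(\Phi_V\colon\Cc(V,\E)\to D\) for all charts \(V\subseteq X\) be
  bounded linear maps, such that~\(\Phi_V\) extends~\(\Phi_W\) if
  \(W\subseteq V\), and \(\Phi_V=0\) if \(V\cap C=\emptyset\).  Then
  there is a bounded linear map \(\Phi\colon\Sect(C,\E)\to D\) with
  \(\Phi(f|_C)=\Phi_V(f)\) for \(f\in\Cc(V,\E)\).

  In particular, a bounded seminorm on \(\Sect(X,\E)\) that vanishes
  on \(\Sect(X\setminus C,\E)\) descends to a bounded seminorm on
  \(\Sect(C,\E)\).
\end{lemma}

\begin{proof}
  Call an open set \emph{small} if it lies in a compact subset of a
  chart.  Small sets cover~\(X\), and~\(\Phi_V\) is bounded for the
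  supremum norm if~\(V\) is small.  By~\ref{S:restrict}, it suffices
  to find, for any small \(V_1,\dotsc,V_n\), a constant~\(c\) with
  \[
  \Bigl\lVert\sum_{i=1}^n\Phi_{V_i}(f_i)\Bigr\rVert
  \le c\,\Bigl\lVert\sum_{i=1}^n f_i|_C\Bigr\rVert_\infty
  \qquad\text{for all }f_i\in\Cc(V_i,\E).
  \]
  We use induction, starting at \(n=0\).  Let
  \(\varepsilon>\norm{\sum f_i|_C}_\infty\).  The compact subset
  of~\(V_n\) where \(\norm{f_n(x)}\ge\varepsilon\) is covered by
  \(V_0\defeq V_n\setminus C\) and \(V_1,\dotsc,V_{n-1}\).  Choose
  non-negative \(\varphi_i\in\Cc(V_i\cap V_n)\) for \(0\le i<n\) whose
  sum is at most~\(1\), and equal to~\(1\) on this subset.
  Replace~\(f_i\) by \(f_i+\varphi_if_n\) for \(1\le i<n\),
  and~\(f_n\) by \((1-\sum\varphi_i)f_n\).  This changes neither side
  of the inequality.  Now \(\norm{f_n}_\infty\le\varepsilon\) and
  \(\norm{\sum_{i<n}f_i|_C}_\infty\le2\varepsilon\).  By the induction
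  hypothesis, the left side is at most a fixed multiple
  of~\(\varepsilon\).  For the last claim, let~\(D\) be the Hausdorff
  completion for the seminorm.
\end{proof}

\subsection{Fibrations and Haar systems}
\label{sec:Haar}

A \emph{groupoid}~\(L\) is a topological groupoid with open range and
source maps \(r\) and~\(s\), whose arrows form a space and whose
object space \(L^0\subseteq L\) is Hausdorff.  The fibres of \(r\)
and~\(s\) are Hausdorff.  Indeed, if a net~\((l_i)\) in \(r^{-1}(x)\)
has limits \(l_1\) and~\(l_2\), then the constant net
\(l_il_i^{-1}=x\) converges to \(l_1l_2^{-1}\), so that \(l_1=l_2\).
Hence each iterated integral of sections below, evaluated at a fixed
arrow, is an integral of a continuous, compactly supported function on
a Hausdorff space.  So Fubini's Theorem always applies.

A \emph{Haar system} is a continuous, left invariant family of
measures~\(\nu^x\) with full support on the fibres of~\(r\).  We
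write~\(\nu_x\) for the image of~\(\nu^x\) under inversion.  These
measures live on the fibres of~\(s\) and are right invariant.

From now on, \(F\colon L\to H\) is a \emph{groupoid fibration}, that
is, a continuous functor such that
\((F,r)\colon L\to H\times_{r,H^0,F}L^0\) is an open surjection.  For
a locally closed subset \(T\subseteq H\), let \(L_T\defeq F^{-1}(T)\).
The \emph{fibre} of~\(F\) is \(G\defeq L_{H^0}\).  It is the union of
the closed subgroupoids \(G_y\defeq F^{-1}(y)\) for \(y\in H^0\).  We
fix Haar systems \(\lambda\) on~\(G\) and~\(\mu\) on~\(H\).

Given \((h,x)\in H\times_{H^0}L^0\), choose \(l\in L\) with \(F(l)=h\)
and \(r(l)=x\).  Let~\(\lambda^{h,x}\) be the image
of~\(\lambda^{s(l)}\) under \(g\mapsto lg\).  This measure has full
support in the fibre of \((F,r)\) at \((h,x)\).  It does not depend
on~\(l\) because~\(\lambda\) is left invariant.

\begin{lemma}[compare {\cite[Theorem~5.1]{BM}}]
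  \label{lem:Haar}
  The family \((\lambda^{h,x})\) is continuous, and the measures
  \(\nu^x\defeq\int\lambda^{h,x}\dd\mu^{F(x)}(h)\) form a Haar system
  on~\(L\).
\end{lemma}

\begin{proof}
  Let \(U\subseteq H\) and \(V,V'\subseteq L_U\) be charts,
  \(f\in\Cc(V)\) and \(f'\in\Cc(V')\).  The space
  \(Z\defeq U\times_{H^0}L^0\) is Hausdorff, and
  \((l,g)\mapsto(l,lg)\) is a homeomorphism
  \(V'\times_{s,r}G\cong V'\times_ZL_U\).  Integrating \(f'\otimes f\)
  over~\(g\) shows that \(l\mapsto f'(l)\int f\dd\lambda^{F(l),r(l)}\)
  is continuous on~\(V'\).  Since \(V'\) and~\(f'\) are arbitrary and
  \((F,r)\) is an open surjection, \(\int f\dd\lambda^{h,x}\) is
  continuous on~\(Z\).  Then~\(\nu\) is continuous
  by~\ref{S:integrate} and has full support.  It is left invariant
  because~\(\mu\) is and
  \(l\cdot\lambda^{h,s(l)}=\lambda^{F(l)h,r(l)}\).
\end{proof}

\subsection{Convolution}
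\label{sec:convolution}

Let~\(\B\) be a \emph{Fell bundle} over~\(L\).  This is a Banach
bundle with a continuous, associative, bilinear multiplication
\(\B_{l_1}\times\B_{l_2}\to\B_{l_1l_2}\) and a continuous,
conjugate-linear involution \(\B_l\to\B_{l^{-1}}\), such that
\((ab)^*=b^*a^*\), \(\norm{ab}\le\norm a\norm b\),
\(\norm{b^*b}=\norm b^2\) and \(b^*b\ge0\).  It is \emph{saturated} if
\(\B_{l_1}\B_{l_2}\) always has dense span in~\(\B_{l_1l_2}\).  The
usual operations
\[
(\psi*\xi)(l)\defeq\int\psi(l_1)\xi(l_1^{-1}l)\dd\nu^{r(l)}(l_1),
\qquad
\psi^*(l)\defeq\psi(l^{-1})^*
\]
make \(\Sect(L,\B)\) a \Star{}algebra.  They are bounded by
\ref{S:tensor} and~\ref{S:integrate}.

Let \(L^\delta\defeq\bigsqcup_{h\in H}L_h\) be the groupoid~\(L\) with
the disjoint union topology.  It fibres over~\(H\) with the discrete
topology and counting measures.  So it has a Haar system by
Lemma~\ref{lem:Haar}, and
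\(\Sect(L^\delta,\B)=\bigoplus_h\Sect(L_h,\B)\) is a \Star{}algebra.
For composable \(h,k\in H\), the product of \(\alpha\in\Sect(L_h,\B)\)
and \(\beta\in\Sect(L_k,\B)\) is
\[
(\alpha*\beta)(l)=\int\alpha(l_1)\beta(l_1^{-1}l)\dd\lambda^{h,r(l)}(l_1),
\qquad l\in L_{hk}.
\]
We write \(\psi_h\defeq\psi|_{L_h}\) and \(\psi_h^*\defeq(\psi_h)^*\).
By the definition of~\(\nu\),
\begin{equation}
  \label{eq:Fubini}
  (\psi*\xi)_k=\int\psi_h*\xi_{h^{-1}k}\dd\mu^{r(k)}(h),
  \qquad
  (\psi^**\xi)_k=\int\psi_t^**\xi_{tk}\dd\mu_{r(k)}(t)
\end{equation}
for \(\psi,\xi\in\Sect(L,\B)\).  Such integrals of sections are taken
pointwise.

Let \(\tau\colon Y\to H\) be a continuous map from a space~\(Y\).  A
\emph{family over~\(\tau\)} is an element~\(\eta\) of
\(\Sect(Y\times_{\tau,H,F}L,\B)\).  We view it as a map that sends
\(w\in Y\) to \(\eta_w\in\Sect(L_{\tau(w)},\B)\).

\begin{lemma}
  \label{lem:family}
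  Let \(T,T'\subseteq H\) be locally closed, \(\psi\in\Sect(L_T,\B)\)
  and \(\xi\in\Sect(L_{T'},\B)\).  Then \((h,k)\mapsto\psi_h*\xi_k\)
  is a family over the multiplication map \(T\times_{s,r}T'\to H\),
  and it depends boundedly on \((\psi,\xi)\).
\end{lemma}

\begin{proof}
  We get this family by integrating \(\psi\otimes\xi\) along the map
  \((l_1,l_2)\mapsto(F(l_1),F(l_2),l_1l_2)\).  This map is the
  pull-back of \((F,r)\) along \((h,k,l)\mapsto(h,r(l))\).  So
  \ref{S:tensor}, \ref{S:integrate} and Lemma~\ref{lem:Haar} apply.
\end{proof}

The case \(T=H^0\), \(T'=H\) gives a bounded action of
\(\Sect(G,\B)\) on \(\Sect(L,\B)\) by
\((a*\xi)_k\defeq a_{r(k)}*\xi_k\).  By~\eqref{eq:Fubini}, it
satisfies
\begin{equation}
  \label{eq:adjoint}
  \xi^**(a*\zeta)=(a^**\xi)^**\zeta.
\end{equation}
A bounded continuous function~\(a\) on~\(L^0\), or an element~\(a\) of
the unitisation of \(\Cont_0(L^0,\B)\), acts on \(\Sect(L,\B)\) by
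\((a\xi)(l)\defeq a(r(l))\xi(l)\).  Here also
\(\xi^**(a\zeta)=(a^*\xi)^**\zeta\).  Functions on~\(H^0\) act through
\(F\colon L^0\to H^0\).

\section{A Cauchy--Schwarz inequality}
\label{sec:CS}

Let \(U\subseteq H\) be a chart and \(\psi\in\Sect(L_U,\B)\).  The
pairs \((h^{-1},h)\) form a closed subset of \(U^{-1}\times_{s,r}U\).
So \(h\mapsto\psi_h^**\psi_h\) is a family over
\(s\colon U\to H^0\subseteq H\) by Lemma~\ref{lem:family}.
By~\ref{S:integrate}, we may define \(P(\psi)\in\Sect(G,\B)\) by
\[
P(\psi)_y\defeq\int\psi_h^**\psi_h\dd\mu_y(h),\qquad y\in H^0.
\]
A \emph{cutoff} for~\(\psi\) is a function \(\chi\in\Cc(U)\) with
\(\chi(h)=1\) whenever \(\psi_h\neq0\).  It exists because these~\(h\)
lie in a compact subset of~\(U\).  Let
\[
c(\chi)\defeq\sup_{y\in H^0}\max\Bigl\{\int\abs\chi^2\dd\mu^y,
\int\abs\chi^2\dd\mu_y\Bigr\}<\infty.
\]

The main case of the next proposition is \(X=L\).  A smaller~\(X\)
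occurs only in the proof of Proposition~\ref{pro:isometric}.

\begin{proposition}
  \label{pro:CS}
  Let \(X\subseteq L\) be open and closed, and let~\(\omega\) be a
  bounded linear functional on \(\Sect(L,\B)\) with
  \(\omega(\sigma^**\sigma)\ge0\) for all \(\sigma\in\Sect(X,\B)\).
  Let \(\psi\) and~\(\chi\) be as above.  Let \(\xi\in\Sect(L,\B)\)
  satisfy \(\psi(l_1)\xi(l_2)=0\) whenever \(l_1l_2\notin X\).  Then
  \[
  0\le\omega\bigl((\psi*\xi)^**(\psi*\xi)\bigr)
  \le c(\chi)\,\omega\bigl(\xi^**(P(\psi)*\xi)\bigr).
  \]
\end{proposition}

\begin{proof}
  Let \(W\defeq\{(h,l)\in U\times X\mid r(h)=F(r(l))\}\).  For
  \(\theta,\theta'\in\Sect(W,\B)\), extended by zero for
  \(l\notin X\), define
  \begin{align*}
    (J\theta)(l)&\defeq\int\chi(h)\theta(h,l)\dd\mu^{F(r(l))}(h),\\
    [\theta,\theta'](l)&\defeq\iint\theta(h,l_1)^*\,\theta'(h,l_1l)
    \dd\mu^{F(r(l_1))}(h)\dd\nu_{r(l)}(l_1).
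  \end{align*}
  Both are bounded maps to \(\Sect(L,\B)\) by \ref{S:tensor}
  and~\ref{S:integrate}; the second integrand lives on the fibre
  product of two copies of~\(W\) over the Hausdorff space
  \(U\times_{H^0}L^0\).  We claim that
  \begin{equation}
    \label{eq:CS}
    0\le\omega\bigl((J\theta)^**J\theta\bigr)
    \le c(\chi)\,\omega([\theta,\theta]).
  \end{equation}
  By~\ref{S:tensor}, we may assume
  \(\theta=\sum_{i=1}^nf_i\otimes\zeta_i\) with \(f_i\in\Cc(U)\) and
  \(\zeta_i\in\Sect(X,\B)\).  Write \(\mu(f)(y)\defeq\int f\dd\mu^y\).
  Then \(J\theta=\sum\mu(\chi f_i)\zeta_i\) lies in \(\Sect(X,\B)\),
  which gives the first inequality.  Moreover,
  \begin{gather*}
    c(\chi)[\theta,\theta]-(J\theta)^**J\theta
    =\sum_{i,j}\zeta_i^**(M_{ij}\zeta_j),\\
    M_{ij}\defeq c(\chi)\,\mu(\conj{f_i}f_j)
    -\conj{\mu(\chi f_i)}\,\mu(\chi f_j)\in\Cc(H^0).
  \end{gather*}
  The matrix \(M(y)\) is positive for each~\(y\) by the
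  Cauchy--Schwarz inequality for~\(\mu^y\).  Its square root~\(N\) has
  entries in \(\Cc(H^0)\).  So the sum above equals
  \(\sum_m\sigma_m^**\sigma_m\) with
  \(\sigma_m\defeq\sum_jN_{mj}\zeta_j\in\Sect(X,\B)\).  This
  proves~\eqref{eq:CS}.

  Now let \(\theta(h,l)\defeq(\psi_h*\xi_{h^{-1}F(l)})(l)\).  This
  vanishes for \(l\notin X\) and belongs to \(\Sect(W,\B)\) by
  Lemma~\ref{lem:family}.  We have \(J\theta=\psi*\xi\)
  by~\eqref{eq:Fubini}.  It remains to show that
  \([\theta,\theta]=\xi^**(P(\psi)*\xi)\).  Fix \(k\in H\), let
  \(y\defeq r(k)\) and
  \(E(h,u)\defeq\xi_u^**\psi_h^**\psi_h*\xi_{uk}\).  In the definition
  of \([\theta,\theta]\), we integrate first over \(l_1\in L_t\) for
  fixed \(h\) and~\(t\).  This gives
  \begin{align*}
    [\theta,\theta]_k
    &=\iint(\psi_h*\xi_{h^{-1}t})^**(\psi_h*\xi_{h^{-1}tk})
    \dd\mu^{r(t)}(h)\dd\mu_y(t)\\
    &=\iint E(tu^{-1},u)\dd\mu_y(u)\dd\mu_y(t)\\
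    &=\iint E(h,u)\dd\mu_{r(u)}(h)\dd\mu_y(u)
    =\int\xi_u^**P(\psi)_{r(u)}*\xi_{uk}\dd\mu_y(u).
  \end{align*}
  The second step substitutes \(h=tu^{-1}\) for fixed~\(t\), using
  left invariance.  The third step exchanges the integrals and makes
  the same substitution for fixed~\(u\), using right invariance.  The
  result is \(\bigl(\xi^**(P(\psi)*\xi)\bigr)_k\)
  by~\eqref{eq:Fubini}.
\end{proof}

A \emph{positive functional} on \(\Sect(L,\B)\) is a bounded linear
functional~\(\omega\) with \(\omega(\xi^**\xi)\ge0\) for all~\(\xi\).
Then \(\omega(\xi^**\zeta)\) is a positive semidefinite inner product.
Let \(\norm\xi_\omega\) be its seminorm.  If \(a\ge0\) is in
\(\Cont_0(L^0,\B)\) or is a bounded continuous function on~\(L^0\),
then the square root of \(\norm a-a\) shows that
\begin{equation}
  \label{eq:units}
  \omega(\xi^**(a\xi))\le\norm a\,\norm\xi_\omega^2.
\end{equation}

The identity functor of a groupoid~\(L\) with Haar system~\(\nu\) is a
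fibration with fibre~\(L^0\), which carries the point masses as Haar
system.  In this case, \(\psi_l=\psi(l)\),
\(P(\psi)(x)=\int\psi(l)^*\psi(l)\dd\nu_x(l)\), and \(c(\chi)\) is
computed with~\(\nu\).  The next corollary uses only this fibration.
So it holds for any Fell bundle over any groupoid with a Haar system.

\begin{corollary}
  \label{cor:full_norm}
  For \(\psi\in\Sect(L,\B)\), let \(\norm\psi\) be the least constant
  such that
  \begin{equation}
    \label{eq:GNS}
    \norm{\psi*\xi}_\omega\le\norm\psi\,\norm\xi_\omega
  \end{equation}
  for all positive functionals~\(\omega\) and all~\(\xi\).  This is
  the largest bounded \(\Cst\)\nb-seminorm on \(\Sect(L,\B)\).  If
  \(V\subseteq L\) is a chart and \(\chi\in\Cc(V)\) is a cutoff for
  \(\psi\in\Cc(V,\B)\), then \(\norm\psi\le c(\chi)\norm\psi_\infty\).
\end{corollary}

\begin{proof}
  In the situation of the last claim,
  \(\norm{P(\psi)}_\infty\le c(\chi)\norm\psi_\infty^2\).  So that
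  claim follows from Proposition~\ref{pro:CS} and~\eqref{eq:units}.
  Hence \(\norm\cdot\) is finite and bounded.  It is a
  \(\Cst\)\nb-seminorm because left convolution is a
  \Star{}representation for each of the inner products above.
  Let~\(p\) be another bounded \(\Cst\)\nb-seminorm.  Any
  state~\(\omega\) of its completion gives a positive functional, and
  \(\norm{\psi*\psi^*}_\omega\le\norm\psi\,p(\psi)\)
  by~\eqref{eq:GNS}.  The supremum over~\(\omega\) gives
  \(p(\psi)^2\le\norm\psi\,p(\psi)\).
\end{proof}

As in~\cite{BM}, the \emph{section \(\Cst\)\nb-algebra}
\(\Cst(L,\B)\) is the Hausdorff completion of \(\Sect(L,\B)\) for the
largest bounded \(\Cst\)\nb-seminorm.  Any bounded \Star{}homomorphism
from \(\Sect(L,\B)\) to a \(\Cst\)\nb-algebra extends to it.  We
return to the fibration~\(F\).

\begin{corollary}
  \label{cor:estimate}
  Let \(U\subseteq H\) be a chart and let \(\chi\in\Cc(U)\) be a
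  cutoff for \(\psi\in\Sect(L_U,\B)\).  Then
  \[
  \norm\psi_{\Cst(L,\B)}^2\le c(\chi)\,\norm{P(\psi)}_{\Cst(G,\B)}.
  \]
\end{corollary}

\begin{proof}
  Let~\(\omega\) be a positive functional on \(\Sect(L,\B)\) and let
  \(\xi\in\Sect(L,\B)\).  By~\eqref{eq:adjoint},
  \(\omega'(a)\defeq\omega(\xi^**(a*\xi))\) is a positive functional
  on \(\Sect(G,\B)\) with \(\norm a_{\omega'}=\norm{a*\xi}_\omega\).
  The Cauchy--Schwarz inequality gives
  \(\abs{\omega'(a)}\le\norm\xi_\omega\norm a_{\omega'}\).  Together
  with~\eqref{eq:GNS} for~\(G\), this implies
  \[
  \norm a_{\omega'}^2=\omega'(a^**a)
  \le\norm\xi_\omega\,\norm{a^**a}_{\omega'}
  \le\norm\xi_\omega\,\norm a_{\Cst(G,\B)}\,\norm a_{\omega'}.
  \]
  Thus \(\norm a_{\omega'}\le\norm a_{\Cst(G,\B)}\norm\xi_\omega\) and
  \(\abs{\omega'(a)}\le\norm a_{\Cst(G,\B)}\norm\xi_\omega^2\).  Now
  Proposition~\ref{pro:CS} gives
  \[
  \norm{\psi*\xi}_\omega^2\le c(\chi)\,\omega'(P(\psi))
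  \le c(\chi)\,\norm{P(\psi)}_{\Cst(G,\B)}\,\norm\xi_\omega^2.\qedhere
  \]
\end{proof}

\section{The Fell bundle over the base}
\label{sec:Fell}

\subsection{The fibres}
\label{sec:fibres}

Let~\(\A_h\) be the closure of the image of \(\Sect(L_h,\B)\) in
\(\Cst(L^\delta,\B)\).  Then \(\A_h\A_k\subseteq\A_{hk}\) and
\(\A_h^*=\A_{h^{-1}}\).  The algebraic, norm and positivity axioms of
a Fell bundle hold because we are inside a \(\Cst\)\nb-algebra.  We
must identify the norm.

\begin{proposition}
  \label{pro:isometric}
  For \(y\in H^0\), the inclusion
  \(\Sect(G_y,\B)\subseteq\Sect(L^\delta,\B)\) extends to an
  isomorphism \(\Cst(G_y,\B)\cong\A_y\).
\end{proposition}

\begin{proof}
  The inclusion is a bounded \Star{}homomorphism and hence
  contractive.  Let~\(\omega_0\) be a state of \(\Cst(G_y,\B)\) and
  let \(\omega(\xi)\defeq\omega_0(\xi_y)\) for
  \(\xi\in\Sect(L^\delta,\B)\).  We claim that~\(\omega\) is a
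  positive functional.  Then~\eqref{eq:GNS} for~\(L^\delta\) gives
  \(\norm{a*a^*}_{\omega_0}\le\norm a_{\A_y}\norm a_{\Cst(G_y,\B)}\)
  for \(a\in\Sect(G_y,\B)\), and the supremum over~\(\omega_0\) gives
  \(\norm a_{\Cst(G_y,\B)}\le\norm a_{\A_y}\) as desired.

  We have \((\xi^**\xi)_y=\sum_{s(h)=y}\xi_h^**\xi_h\).  So it
  suffices to prove \(\omega(\xi^**\xi)\ge0\) for
  \(\xi\in\Sect(L_h,\B)\) with \(s(h)=y\).  Write
  \(\xi=\sum_{i=1}^n\beta_i\) with \(\beta_i\in\Cc(V_i,\B)\) for charts
  \(V_i\subseteq L_h\).  We apply Proposition~\ref{pro:CS} to the
  identity functor of~\(L^\delta\), with \(X=G_y\) and
  \(\psi=\beta_i^*\), and sum over~\(i\).  Since
  \(L_{h^{-1}}L_h\subseteq G_y\), this shows that
  \(\omega(\zeta^**(e\zeta))\ge0\) for all \(\zeta\in\Sect(L_h,\B)\),
  where
  \[
  e(x)\defeq\sum_i\int\beta_i(l)\beta_i(l)^*\dd\lambda^{h,x}(l)
  \]
  if \(F(x)=r(h)\), and \(e(x)\defeq0\) otherwise.  Let
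  \(d_\varepsilon\defeq\varepsilon(e+\varepsilon)^{-1}\) for
  \(\varepsilon>0\).  The choice \(\zeta=(e+\varepsilon)^{-1/2}\xi\)
  gives \(\omega(\xi^**(\xi-d_\varepsilon\xi))\ge0\).  So we are done
  if \(d_\varepsilon\beta_i\to0\) uniformly as \(\varepsilon\to0\).

  Fix \(l\in V_i\) and \(\delta>0\), and let \(x\defeq r(l)\).  The
  function \(b(l_1)\defeq\beta_i(l_1)\beta_i(l_1)^*\) from
  \(L_h\cap r^{-1}(x)\) to the \(\Cst\)\nb-algebra~\(\B_x\) is
  continuous and positive.  So \(b(l)\le b(l_1)+\delta\) for
  all~\(l_1\) in a compact neighbourhood of~\(l\), which has
  \(\lambda^{h,x}\)-measure \(m>0\).  Integration gives
  \(b(l)\le e(x)/m+\delta\).  Since
  \(\norm{d_\varepsilon ed_\varepsilon}\le\varepsilon\) and
  \(\norm{d_\varepsilon}\le1\), we get
  \(\norm{(d_\varepsilon\beta_i)(l)}^2\le\varepsilon/m+\delta\).  Thus
  the functions
  \[
  l\mapsto\norm{(d_\varepsilon\beta_i)(l)}^2
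  =\norm{\beta_i(l)^*\,d_\varepsilon(r(l))^2\,\beta_i(l)}
  \]
  tend to~\(0\) pointwise.  They are upper semicontinuous, have a
  common compact support in~\(V_i\), and decrease as~\(\varepsilon\)
  decreases.  By Dini's Theorem, they tend to~\(0\) uniformly.
\end{proof}

By the \(\Cst\)\nb-identity, \(\A_h\) is therefore the Hausdorff
completion of \(\Sect(L_h,\B)\) for the seminorm
\(\norm{\xi^**\xi}_{\Cst(G_{s(h)},\B)}^{1/2}\).  This is the bimodule
called \(\Cst(L_h,\B)\) in~\cite{BM}.

\begin{lemma}
  \label{lem:saturated}
  If~\(\B\) is saturated, then \(\A_h\A_k\) has dense span
  in~\(\A_{hk}\) for all composable \(h,k\in H\).
\end{lemma}

\begin{proof}
  We have \(\alpha*\beta=I(\alpha\otimes\beta)\) for the bounded
  integration map
  \(I\colon\Sect(L_h\times_{s,r}L_k,\B)\to\Sect(L_{hk},\B)\) in the
  proof of Lemma~\ref{lem:family}.  The sections
  \(\alpha\otimes\beta\) have dense span by~\ref{S:tensor}.  So it
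  suffices to show that~\(I\) is surjective.  Let
  \(\sigma\in\Sect(L_{hk},\B)\).  It vanishes outside \(r^{-1}(K)\)
  for a compact set \(K\subseteq G_{r(h)}^0\).  Since
  \(\lambda^{h,x}\neq0\) for all \(x\in K\), there is a non-negative
  \(f\in\Sect(L_h,\C)\) with \(\int f\dd\lambda^{h,x}>0\) on~\(K\).
  After multiplying~\(f\) by a continuous function of the range, this
  integral is~\(1\) on~\(K\).  Then~\(I\) maps the section
  \((l_1,l_2)\mapsto f(l_1)\sigma(l_1l_2)\) to~\(\sigma\).
\end{proof}

\subsection{The topology}
\label{sec:topology}

From now on, the norm of a section over~\(L_h\) means its norm
in~\(\A_h\).

\begin{lemma}
  \label{lem:norms}
  Let~\(Y\) be a Hausdorff space and consider families~\(\eta\) over
  \(\tau\colon Y\to H\).
  \begin{enumerate}
  \item \label{it:bounded} The seminorm \(\sup_{w\in Y}\norm{\eta_w}\)
    is finite and bounded.
  \item \label{it:vanish} If \(\eta_{w_0}=0\), then
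    \(\norm{\eta_w}\to0\) as \(w\to w_0\).
  \item \label{it:integral} If~\(\tau\) is constant with value~\(k\),
    then \(w\mapsto\eta_w\) belongs to \(\Cc(Y,\A_k)\).  Its integral
    in~\(\A_k\) for a Radon measure on~\(Y\) is given by the pointwise
    integral.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let \(V\subseteq L\) be a chart and let \(\chi\in\Cc(V)\) be~\(1\)
  on a compact set~\(K\).  If \(\eta\in\Cc(Y\times_HV,\B)\) is
  supported in \(Y\times K\), then
  \(\norm{\eta_w}\le c(\chi|_{L_{\tau(w)}})\norm\eta_\infty\) by
  Corollary~\ref{cor:full_norm} for~\(L^\delta\).  These constants are
  bounded in~\(w\) because the \(\lambda^{h,x}\)-integrals of
  \(\abs{\chi(l)}^2\) and \(\abs{\chi(l^{-1})}^2\) are
  quasi-continuous functions of \((h,x)\).  This
  proves~\ref{it:bounded}.  Hence \(\limsup_{w\to w_0}\norm{\eta_w}\)
  is a bounded seminorm.  It vanishes on families over
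  \(Y\setminus\{w_0\}\), as these are zero near~\(w_0\).  By
  Lemma~\ref{lem:glue}, it depends only on~\(\eta_{w_0}\).  This
  proves~\ref{it:vanish}.  Claim~\ref{it:integral} is clear for
  \(\eta=f\otimes\zeta\) with \(f\in\Cc(Y)\),
  \(\zeta\in\Sect(L_k,\B)\), and follows in general from
  \ref{S:tensor} and~\ref{it:bounded}.
\end{proof}

\begin{lemma}
  \label{lem:field}
  For \(a\in\Sect(G,\B)\), the function \(y\mapsto\norm{a_y}\)
  on~\(H^0\) is upper semicontinuous, and its supremum is
  \(\norm a_{\Cst(G,\B)}\).
\end{lemma}

\begin{proof}
  The action of \(\Cont_0(H^0)\) extends to \(D\defeq\Cst(G,\B)\)
  by~\eqref{eq:units}.  It is non-degenerate, and it is central
  because \(F\circ r=F\circ s\) on~\(G\).  Let \(p_y\) be the quotient
  seminorm for the closed ideal spanned by
  \(\Cont_0(H^0\setminus\{y\})D\).  For any such action, \(p_y(a)\) is
  upper semicontinuous in~\(y\) with supremum~\(\norm a\), see
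  \cite[Proposition~C.10]{Williams}.  Restriction to~\(G_y\) is a
  bounded, surjective \Star{}homomorphism
  \(\Sect(G,\B)\to\Sect(G_y,\B)\).  Its extension to~\(D\) kills the
  ideal above, so \(\norm{a_y}\le p_y(a)\).  Conversely, \(p_y\)
  vanishes on \(\Sect(G\setminus G_y,\B)\).  By Lemma~\ref{lem:glue},
  it descends to a bounded \(\Cst\)\nb-seminorm on \(\Sect(G_y,\B)\).
  So \(p_y(a)\le\norm{a_y}\) by Proposition~\ref{pro:isometric}.
\end{proof}

\begin{proposition}
  \label{pro:Fell}
  There is a unique topology that makes \(\A=(\A_h)_{h\in H}\) a Fell
  bundle such that \(\tilde\psi\colon h\mapsto\psi_h\) is continuous
  on~\(U\) for all charts \(U\subseteq H\) and
  \(\psi\in\Sect(L_U,\B)\).  These sections are dense in
  \(\Cc(U,\A)\).  The unit fibre \(\Cont_0(H^0,\A)\) is isomorphic to
  \(\Cst(G,\B)\).
\end{proposition}

\begin{proof}
  Let \(\psi\in\Sect(L_U,\B)\) and \(h_0\in U\).
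  By~\ref{S:restrict}, there is \(a\in\Sect(G,\B)\) with
  \(a_{s(h_0)}=\psi_{h_0}^**\psi_{h_0}\).  Let \(f\in\Cc(U)\) be~\(1\)
  near~\(h_0\).  The family \(h\mapsto\psi_h^**\psi_h-f(h)a_{s(h)}\)
  vanishes at~\(h_0\).  Lemmas \ref{lem:norms}\ref{it:vanish}
  and~\ref{lem:field} give
  \[
  \limsup_{h\to h_0}\norm{\psi_h}^2
  =\limsup_{h\to h_0}\norm{a_{s(h)}}
  \le\norm{a_{s(h_0)}}=\norm{\psi_{h_0}}^2.
  \]
  So the sections~\(\tilde\psi\) have upper semicontinuous norms.
  They form a \(\Cc(U)\)-module that is dense in each fibre
  by~\ref{S:restrict}.  For any such space of sections, there is a
  unique Banach bundle topology in which they are continuous
  \cite[Proposition~2.4]{BE}; the tubes of positive radius around
  them, over open subsets of~\(U\), form a basis.  They are dense in
  \(\Cc(U,\A)\) by~\ref{S:dense}.  By uniqueness, the topologies for
  different charts agree on overlaps.

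  A family~\(\eta\) over \(\tau\colon Y\to H\) with Hausdorff~\(Y\)
  gives a continuous map \(Y\to\A\).  Indeed, given~\(w_0\), choose a
  chart \(U\ni\tau(w_0)\), a section \(\psi\in\Sect(L_U,\B)\) with
  \(\psi_{\tau(w_0)}=\eta_{w_0}\), and \(f\in\Cc(\tau^{-1}(U))\) equal
  to~\(1\) near~\(w_0\).  Lemma~\ref{lem:norms}\ref{it:vanish} for
  \(\eta-f\otimes\psi\) shows that
  \(\norm{\eta_w-\psi_{\tau(w)}}\to0\) as \(w\to w_0\).

  In particular, \((h,k)\mapsto\psi_h*\xi_k\) is continuous on
  \(U\times_{s,r}U'\) for charts \(U,U'\) and
  \(\psi\in\Sect(L_U,\B)\), \(\xi\in\Sect(L_{U'},\B)\).  Any
  convergent net in~\(\A\) lies eventually, together with its limit,
  in an arbitrarily thin tube around such a section.  Since the norm
  is submultiplicative, the multiplication of~\(\A\) is continuous.
  The involution is continuous because it is isometric and
  \(\psi_h^*=(\psi^*)_{h^{-1}}\).

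  Finally, each \(a\in\Sect(G,\B)\) is a family over the inclusion
  \(H^0\to H\).  This gives a \Star{}homomorphism
  \(\Sect(G,\B)\to\Cont_0(H^0,\A)\).  It is isometric by
  Lemma~\ref{lem:field} and has dense range by~\ref{S:dense}.
\end{proof}

\section{Crossed products}
\label{sec:crossed}

\begin{theorem}[Iterated crossed products]
  \label{the:main}
  Let \(L\) and~\(H\) be locally compact, locally Hausdorff groupoids
  with Hausdorff object spaces, and let \(F\colon L\to H\) be a
  fibration with fibre~\(G\).  Fix Haar systems on \(G\) and~\(H\) and
  give~\(L\) the Haar system in Lemma~\textup{\ref{lem:Haar}}.
  Let~\(\B\) be a Fell bundle over~\(L\).  Then the spaces
  \(\A_h=\Cst(L_h,\B)\) form a Fell bundle~\(\A\) over~\(H\) with unit
  fibre \(\Cst(G,\B)\), which is saturated if~\(\B\) is.  The map
  \(\psi\mapsto\tilde\psi\), \(\tilde\psi(h)=\psi|_{L_h}\), extends to
  an isomorphism
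  \[
  \Cst(L,\B)\cong\Cst(H,\A).
  \]
\end{theorem}

If we view~\(\B\) as an action of~\(L\) on \(A\defeq\Cont_0(L^0,\B)\),
then this reads \(A\rtimes L\cong(A\rtimes G)\rtimes H\).  For the
trivial line bundle, it describes \(\Cst(L)\) through a saturated Fell
bundle over~\(H\) with fibres \(\Cst(L_h)\) and unit fibre
\(\Cst(G)\).

\begin{proof}
  The claims about~\(\A\) were proved in Section~\ref{sec:Fell}.  The
  map \(\psi\mapsto\tilde\psi\) from \(\Sect(L,\B)\) to
  \(\Sect(H,\A)\) is bounded by
  Lemma~\ref{lem:norms}\ref{it:bounded}, applied to the charts
  of~\(H\).  It is a \Star{}homomorphism by~\eqref{eq:Fubini} and
  Lemma~\ref{lem:norms}\ref{it:integral}.  So it extends to a
  \Star{}homomorphism \(\Psi\colon\Cst(L,\B)\to\Cst(H,\A)\).

  We construct the inverse.  Let \(U\subseteq H\) be a chart and
  let~\(\chi\) be a cutoff for \(\psi\in\Sect(L_U,\B)\).  Lemmas
  \ref{lem:field} and~\ref{lem:norms}\ref{it:integral} give
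  \[
  \norm{P(\psi)}_{\Cst(G,\B)}
  \le\sup_{y\in H^0}\int\norm{\psi_h}^2\dd\mu_y(h)
  \le c(\chi)\norm{\tilde\psi}_\infty^2.
  \]
  Hence Corollary~\ref{cor:estimate} implies
  \begin{equation}
    \label{eq:main}
    \norm\psi_{\Cst(L,\B)}\le c(\chi)\norm{\tilde\psi}_\infty.
  \end{equation}
  Any \(\alpha\in\Cc(U,\A)\) is a uniform limit of
  sections~\(\tilde\psi_n\) with \(\psi_n\in\Sect(L_U,\B)\).  After
  multiplying by a function in \(\Cc(U)\), all~\(\psi_n\) have a common
  cutoff, which depends only on a compact set supporting~\(\alpha\).
  By~\eqref{eq:main}, \(\Phi_U(\alpha)\defeq\lim\psi_n\) gives a well
  defined, bounded linear map \(\Cc(U,\A)\to\Cst(L,\B)\).  These maps
  are compatible with inclusions of charts.  Lemma~\ref{lem:glue} with
  \(C=X=H\) combines them into a bounded linear map
  \(\Phi\colon\Sect(H,\A)\to\Cst(L,\B)\), and
  \(\Phi(\tilde\psi)=\psi\) for all \(\psi\in\Sect(L,\B)\).

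  The sections~\(\tilde\psi\) are dense in \(\Sect(H,\A)\), whose
  convolution and involution are bounded.  So~\(\Phi\) is a
  \Star{}homomorphism and extends to \(\Cst(H,\A)\).  The maps
  \(\Phi\) and~\(\Psi\) are inverse to each other on dense
  subalgebras, and hence everywhere.
\end{proof}

\begin{remark}
  \label{rem:separable}
  Fell bundles are separable by convention in~\cite{BM}.  This
  property passes from~\(\B\) to~\(\A\).  Indeed, if~\(L\) is second
  countable and~\(\B\) is separable, then \(\Sect(L_U,\B)\) is
  separable for any bounded seminorm, in particular for
  \(\norm{\tilde\psi}_\infty\).  So \(\Cont_0(U,\A)\) is separable for
  each chart~\(U\).  Thus Theorem~\ref{the:main} contains
  \cite[Theorem~6.2]{BM}.
\end{remark}

\end{document}
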